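\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rate and range of chiral and $U(1)_A$ symmetry restoration in mesons of high spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fine structure of high-spin mesons in the 't Hooft type model in 3+1 dimensions is derived from the full Bethe-Salpeter equation, uniformly in the radial quantum number $n\le J^{2-\epsilon}$. In the chiral limit and at fixed $n$, chiral partners are split by $256\sqrt2\,\pi^2\langle\bar qq\rangle^2N_c^{-2}\sigma^{-5/2}J^{-9/2}$. Separate chiral multiplets survive for $n\ll J^{8/5}$ and are maximally mixed beyond this boundary. For any fixed current quark mass $m>0$ the mixing becomes maximal at all these $n$, and the splitting is $2m/J$.
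\end{abstract}

\section{Introduction}

Many highly excited hadrons have a close neighbour of opposite parity. This has been read as a sign that $SU(2)_L\times SU(2)_R$ and $U(1)_A$, although broken in the vacuum, classify the upper part of the spectrum \cite{G1,G}. The interpretation is disputed \cite{SV}, but its meaning is precise. The splitting inside a chiral multiplet has to vanish, and it has to be small compared with the distance to other multiplets.

Both requirements can be tested in the generalized Nambu and Jona-Lasinio model with a linear instantaneous potential \cite{model}. Its spectrum was computed up to $J=6$ in refs.~\cite{G,WG}, where the splittings were seen to fall rapidly with the spin $J$ and slowly with the radial number $n$. Analytically it is known that the equations for chiral partners coincide when the dynamical quark mass is set to zero \cite{WG,B07}, and that the multiplets of given $J$ merge at large spin \cite{WG,Sw}. Parity doubling has also been studied in heavy-light mesons and in baryons \cite{KNR,B09,B15}, where scaling arguments give a splitting linear in the running quark mass. To our knowledge, neither the rate of restoration nor the region of the $(n,J)$ plane in which it occurs has been derived for light-light mesons.

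Here we obtain both. The merging of the multiplets turns out to control the answer, since it provides a small energy denominator for chiral symmetry breaking. The result is stated in sec.~2 and proved in secs.~3--5.

\section{Chiral quartets in the model of the 't Hooft type}

We set the string tension $\sigma=1$, except in final formulas. In momentum space the linear potential is the operator
\[
(\Lambda f)(\vec p)=\frac1{\pi^2}\,{\rm P}\!\!\int d^3q\,\frac{f(\vec p)-f(\vec q)}{|\vec p-\vec q|^4}.
\]
Let $\varphi(p)$ be the chiral angle, $s=\sin\varphi$, $c=\cos\varphi$, and $\mathbf n=(s,c\hat p)$. After the infrared divergences are cancelled, the gap equation reads \cite{WG}
\begin{equation}\label{gap}
(E+\Lambda)s=2m,\qquad E=2(ms+pc)-\mathbf n\cdot\Lambda\mathbf n ,
\end{equation}
where $E$ is twice the finite part of the quark energy. The condensate at $m=0$ is $\langle\bar qq\rangle=-N_c\pi^{-2}\int p^2s\,dp$.

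We take any \emph{regular} solution of (\ref{gap}). By this we mean that $\varphi$ is smooth for $p>0$, that all $(p\,d/dp)^k\varphi$, $k\ge0$, are bounded, and that $\varphi\to0$ at infinity. For $m=0$ we require $\langle\bar qq\rangle<0$. A symmetry-breaking solution is known numerically \cite{model,WG}. Its existence and regularity are our only assumption and are not proved here. They imply (sec.~3) that at large $p$
\begin{equation}\label{tail}
\varphi\simeq\Phi\,p^{-\gamma},\qquad
(\gamma,\Phi)=\begin{cases}(5,\ 2\pi\sigma|\langle\bar qq\rangle|/N_c),&m=0,\\ (1,\ m),&m>0.\end{cases}
\end{equation}
This tail is well known \cite{rev}, but we shall also need bounds on its derivatives.

We multiply radial wave functions by $p$ and regard them as functions of $t=\ln p$. Norms and scalar products refer to $L^2(dt)$. In the partial wave $L$ the quadratic form of $\Lambda$ is then that of $r_L(D)$, with $D=-i\,d/dt$ and \cite{Y}
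\begin{equation}\label{rL}
r_L(\tau)=2\,\frac{\Gamma\big(\frac{L+2+i\tau}2\big)\Gamma\big(\frac{L+2-i\tau}2\big)}{\Gamma\big(\frac{L+1+i\tau}2\big)\Gamma\big(\frac{L+1-i\tau}2\big)},
\qquad r_Lr_{L+1}=(L+1)^2+\tau^2 .
\end{equation}
Put $r=r_J$, $\ell=J+\frac12$ and $\lambda=\sqrt{J(J+1)}$. The combinations that enter the meson equations are
\begin{gather*}
w=\frac{r_{J+1}-r_{J-1}}{2J+1}=\frac1r,\qquad
k_1=\frac{Jr_{J+1}+(J+1)r_{J-1}}{2J+1}-r=\frac{\lambda^2+D^2}{r}-r,\qquad k_0=k_1+w,\\
T=srs+crc-r,\qquad \A=2p^2+e+r,\qquad e=p(E-2p).
\end{gather*}
After the rescaling $h\to Mh/2$, the Bethe-Salpeter equations (37), (39) and (40) of the second paper in ref.~\cite{WG} take the form
\begin{equation}\label{BS}
Hh=Mp\,g,\qquad Gg=Mp\,h .
\end{equation}
Nothing has been neglected here. In particular the negative-energy amplitude, $(h-g)/2$, is retained.

There are two series of unnatural parity. For isovector mesons they are assigned to the representations $(1/2,1/2)_a$ and $(0,1)\oplus(1,0)$, respectively, and have
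\begin{equation}\label{unnat}
(H_0,G_0)=(\A,\ \A+T+ck_0c),\qquad (H_1,G_1)=(\A+T+ck_1c,\ \A).
\end{equation}
The natural parity states have two components, $i=0,1$, which belong to $(1/2,1/2)_b$ and $(0,1)\oplus(1,0)$. For them
\begin{equation}\label{nat}
H=\begin{pmatrix}\A+T+sk_0s&\lambda sw\\ \lambda ws&\A+k_1\end{pmatrix},\qquad
G=\begin{pmatrix}\A+k_0&\lambda ws\\ \lambda sw&\A+T+sk_1s\end{pmatrix}.
\end{equation}
We number the levels from zero. Let $M_0$ and $M_1$ be the $n$-th masses of the two series (\ref{unnat}), and let $M_-$ and $M_+$ be the masses number $2n$ and $2n+1$ of (\ref{nat}). These four states form a quartet. Isoscalars are degenerate with isovectors in this model, so $M_+-M_0$ measures both $U(1)_A$ and chiral breaking. The difference $M_1-M_-$ is the splitting inside $(0,1)\oplus(1,0)$. The mixing angle $\theta$ of a natural parity state is defined by $\tan^2\theta$ being the ratio of the smaller to the larger of the two norms $\ip{h_i}{pg_i}$.

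For $0<a\le1$ define
\begin{equation}\label{f}
f_\gamma(a)=\frac{2\big[\big(\frac{a}{2+2z}\big)^{\gamma+1}\big]}{[1-z^2]},\qquad
[Z]=\int_{-\pi/2}^{\pi/2}\frac{Z(z)\,d\vartheta}{\sqrt{1+a-z^2}},\qquad z=\sqrt{1-a}\,\sin\vartheta .
\end{equation}
These functions extend to positive continuous functions on $[0,1]$, with $f_\gamma(1)=2^{-\gamma}$ and $f_\gamma(0)=\frac12\int_0^{\pi/2}\cos^\gamma\vartheta\,d\vartheta$. Integrating the $z$-derivative of $\sqrt{(1-z^2)^2-a^2}/(1+z)$ between the turning points gives $a^2[(1+z)^{-2}]=[1-z^2]$. Hence $f_1\equiv\frac12$.

\medskip\noindent\textbf{Result.} \emph{Fix $m\ge0$, a regular solution of (\ref{gap}), and $0<\epsilon<1$. Let $\simeq$ mean that the ratio tends to $1$ as $J\to\infty$, uniformly in $0\le n\le J^{2-\epsilon}$. Let $M$ be any mass of the quartet, $a=\min(1,8\sigma J/M^2)$, and}
\begin{equation}\label{dx}
d=\frac{2\sigma f_0(a)}{JM},\qquad x=\frac{4\sigma\Phi f_\gamma(a)}{M}\Big(\frac{M}{\sigma J}\Big)^{\gamma},\qquad
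\Delta=\sqrt{x^2+\frac{d^2}4}-\frac d2 .
\end{equation}
\emph{Then for large $J$ one has $M_-<M_1<M_0<M_+$, and}
\begin{equation}\label{main}
M_0-M_1\simeq d,\qquad M_+-M_0\simeq M_1-M_-\simeq\Delta,\qquad \tan\theta\simeq\Delta/x .
\end{equation}
\emph{The ratio $M^2/\sigma(n+J)$ is bounded above and below by positive constants. Different quartets are separated by at least a constant times $\sigma/M$, which is much larger than their width. At fixed $n$,}
\begin{equation}\label{regge}
M^2=\sigma\Big(8J+4+8\sqrt2\,\big(n+\tfrac12\big)-\frac{32}\pi\Big)+8m^2+o(1).
\end{equation}

The slope in (\ref{regge}) is the known one \cite{WG,B07}. The fine structure (\ref{main}) has three consequences.

(i) In the chiral limit
\[
\frac xd=\frac{4\pi|\langle\bar qq\rangle|}{N_c}\,\frac{f_5}{f_0}\,\frac{M^5}{\sigma^4J^4}.
\]
Thus the splitting inside a multiplet is small compared with the distance $d$ between the multiplets if and only if $n\ll J^{8/5}$. In this region $\theta\to0$ and
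\begin{equation}\label{rate}
\Delta\simeq\frac{32\pi^2\langle\bar qq\rangle^2}{N_c^2\sigma^7}\,\frac{f_5^2}{f_0}\Big(\frac MJ\Big)^9 .
\end{equation}
At fixed $n$ this becomes
\begin{equation}\label{rate0}
\Delta\simeq\frac{256\sqrt2\,\pi^2\langle\bar qq\rangle^2}{N_c^2\,\sigma^{5/2}\,J^{9/2}},\qquad d\simeq\sqrt{\frac\sigma2}\;J^{-3/2}.
\end{equation}

(ii) In the chiral limit with $J^{8/5}\ll n\le J^{2-\epsilon}$ one has $\theta\to\pi/4$ and
\[
\Delta\simeq\frac{32\pi}{15}\,\frac{|\langle\bar qq\rangle|M^4}{N_c\sigma^3J^5}\gg d .
\]
The quartet remains narrow, but it no longer consists of separate chiral multiplets.

(iii) For $m>0$ one has $x=2m/J$ and $x/d=mM/(\sigma f_0)\to\infty$. Therefore
\begin{equation}\label{massive}
\Delta\simeq2m/J,\qquad\theta\to\pi/4 ,
\end{equation}
independently of $n$ and $\sigma$. The limits $m\to0$ and $J\to\infty$ of the mixing angle do not commute.

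\section{Chiral symmetry breaking at large momenta}

In what follows $\lesssim$ hides constants independent of $J$ and $n$.

\paragraph{The chiral angle.} Suppose that $f$ and all its derivatives with respect to $t$ and the angles are $O((1+p)^{-k})$. Split the integral for $\Lambda f$ at $|\vec q-\vec p|=p/2$, and use Taylor's formula in the inner part. This gives $\Lambda f=O(1/p)$ for all $p$. At large $p$ it gives $\Lambda f=O(p^{-k-1})$ if $0\le k<3$, while for $k>3$ it gives $p^4\Lambda f\to-\pi^{-2}\int f\,d^3q$. The $t$-derivatives obey the same bounds, because $\partial_t\Lambda=\Lambda(\partial_t-1)$.

Consequently $\mathbf n\cdot\Lambda\mathbf n=O(1/p)$ and $E\simeq2p$. We insert this in $s=(2m-\Lambda s)/E$. For $m>0$ we obtain (\ref{tail}) at once. For $m=0$ we obtain successively $s=O(p^{-2})$, $s=O(p^{-4})$ and (\ref{tail}). In both cases
\begin{equation}\label{beta}
|\partial_t^k\varphi|\lesssim\beta\equiv(1+p)^{-\gamma},\qquad|\partial_t^ke|\lesssim1,\qquad e\to e_\infty=m^2-\frac4\pi\quad(p\to\infty).
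\end{equation}
The last limit follows by dominated convergence from $\mathbf n\to(0,\hat p)$ and $\Lambda\hat p=4\hat p/(\pi p)$.

\paragraph{The kernels.} Stirling's formula gives
\begin{equation}\label{stir}
r_L(\tau)=\rho\,(1+O(|\rho|^{-2})),\qquad\rho=\sqrt{(L+\tfrac12)^2+\tau^2}.
\end{equation}
This holds also in the complex disc of radius $\rho(\tau_0)/4$ about any real $\tau_0$. Hence $|\partial_\tau^jr_L|\lesssim\rho^{1-j}$ on the real axis, and $r=\ell$ is a lower bound for $r$ up to $O(1/\ell)$. The operators $w$, $k_0$ and $k_1$ have norm $O(1/\ell)$.

Projecting $\Lambda$ on partial waves, one finds
\[
(r_Lu)(t)=r_L(0)u(t)+\int K_L(t-t')\,(u(t)-u(t'))\,dt',\qquad K_L(y)=-\frac1\pi Q_L'(\cosh y)>0,
\]
where $Q_L$ is the Legendre function of the second kind. The kernel of $w$ is then $Q_J(\cosh y)/\pi>0$. By the analyticity in (\ref{stir}), these kernels fall off as $\exp(-{\rm const}\cdot\ell|y|)$ away from $y=0$. Evaluating $r_L$ and $w$ at imaginary $\tau$ gives, for fixed $k$ and $|L-J|\le1$,
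\begin{equation}\label{mom}
\int y^2e^{k|y|}K_L(y)\,dy+\int e^{k|y|}Q_J(\cosh y)\,dy\lesssim\frac1\ell .
\end{equation}

The kernel of $T$ is $K_J(t-t')\{1-\cos(\varphi(t)-\varphi(t'))\}$. Let $X$ be any of $T$, $sk_is$ and $ck_ic-k_i$. Then (\ref{beta}), (\ref{mom}) and Young's inequality yield
\begin{equation}\label{small}
|\ip u{Xv}|\lesssim\frac{\|\beta^2u\|\|v\|+\|u\|\|\beta^2v\|}{\ell},\qquad
\|\lambda wsu\|+\|\lambda swu\|\lesssim\|\beta u\| .
\end{equation}
In particular $H-\A$ and $G-\A$ are uniformly bounded in all channels, so that $H,G\ge2p^2+\ell-C$. The operators are defined by their quadratic forms. The numbers $1/M$ are the singular values of the compact operator $H^{-1/2}pG^{-1/2}$, and the eigenfunctions can be chosen real.

\paragraph{Exclusion of slow quarks.} Let $\Psi=(h,g)$ solve (\ref{BS}). Put $\varpi=(1+p)^{-k}$ with $k=0$ or $k\ge1$. We use the localization formula for nonlocal kernels \cite{LY},
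\[
\ip{\varpi^2h}{Hh}-\ip{\varpi h}{H\varpi h}=\frac12\iint(\varpi(t)-\varpi(t'))^2\,h(t)H(t,t')h(t')\,dt\,dt' .
\]
Off the diagonal the kernel of $H$ is bounded by a constant times $K_{J-1}+K_J+K_{J+1}$. By (\ref{mom}) the right side is $O(\|\varpi h\|^2/\ell)$. The same holds for $G$. Pairing (\ref{BS}) with $\varpi^2h$ and $\varpi^2g$ and adding, we get
\[
\int(\ell-C+2p^2-Mp)\,\varpi^2|\Psi|^2dt\le0 .
\]
For $k=0$ this shows that $M^2\ge8\ell-C'$. Now put
\[
b=\ell/M,\qquad\beta_0=b^{-\gamma},
\]
and suppose $b\ge1$. The bracket in the integral exceeds $\ell/2$ for $p<b/4$, and it exceeds $-Mp$ everywhere. For $k\ge1$ we have $p\varpi^2\lesssim b^{1-2k}$ when $p\ge b/4$. It follows that $\|\varpi\Psi\|\lesssim b^{-k}\|\Psi\|$, and so
\begin{equation}\label{weight}
\|\beta\Psi\|\lesssim\beta_0\|\Psi\|,\qquad\|\beta^2\Psi\|\lesssim\beta_0^2\|\Psi\| .
\end{equation}
The argument is unchanged if $H-\A$ and $G-\A$ are multiplied by a common factor in $[0,1]$.

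\section{The quark-antiquark pair in the semiclassical regime}

All four members of a quartet are close to one level of the problem $\A u=\nu pu$, that is,
\begin{equation}\label{ref}
(r+e)u=Fu,\qquad F=\nu p-2p^2,\qquad P\equiv\ip u{pu}=\nu/4 .
\end{equation}
The last equation fixes the normalization. In this section $b=\ell/\nu$ and $a=\min(1,8\ell/\nu^2)$. We show that for any $\eta>0$, uniformly for the levels $\nu\le\ell^{1-\eta}$,
\begin{gather}
\nu_{n+1}^2-\nu_n^2\gtrsim1,\qquad\|u\|^2\lesssim\ln\ell,\label{space}\\
\ell\ip u{wu}\simeq f_0(a),\qquad v\equiv\lambda\ip u{wsu}\simeq\Phi\beta_0f_\gamma(a).\label{aver}
\end{gather}

The relations (\ref{aver}) are averages over the classical orbit. For $Z=1$ and $Z=s/\beta_0$ we shall prove
\begin{equation}\label{class}
\ell\ip u{wZu}\simeq\frac{\nu\ell}4\,
\frac{\int Z\,(F^2-\ell^2)^{-1/2}dt}{\int pF\,(F^2-\ell^2)^{-1/2}dt},
\end{equation}
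where the integrals run over $F>\ell$ and are understood as limits for a circular orbit. The substitution $p=\nu(1+z)/4$ gives $b/p=a/(2+2z)$. Together with (\ref{tail}) it turns (\ref{class}) into (\ref{aver}).

Uniform statements can be checked along subsequences. It is therefore enough to consider two cases: $\nu^2/\ell$ has a finite limit, or it tends to infinity.

\subsection{Orbits of bounded eccentricity}

Shift $t$ so that $p=\sqrt\ell\,e^t$, and put $\hbar=1/\ell$. We use the Bohr-Sommerfeld theorem in the following form \cite{HR}. Consider a self-adjoint elliptic semiclassical operator on the line with Weyl symbol $\mathcal P_0+\hbar\mathcal P_1+O(\hbar^2)$. Suppose that $\mathcal P_0$ stays above some energy at infinity, and that below this energy its only critical point is a nondegenerate minimum. Then the ordered eigenvalues below this energy satisfy, uniformly in $n$,
\begin{equation}\label{BSrule}
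{\rm Area}\{\mathcal P_0\le\varepsilon_n\}=2\pi\hbar\big(n+\tfrac12\big)+\hbar\oint\mathcal P_1+O(\hbar^2).
\end{equation}
The integral is taken with respect to time over one period.

To obtain a standard symbol, replace $e$ by $e_\infty$. Also replace $p$ by a smooth nondecreasing $\tilde p>0$ that equals $p$ for $|t|\le t_1$ and is constant on each half-line $|t|\ge t_1+1$. Here $t_1$ is large and fixed. We first check that this changes $\nu_n$ by $o(\ell^{-1/2})$ only.

Let $\mathcal L(\nu)=\A-\nu p$, and let $\tilde{\mathcal L}(\nu)$ be the modified operator. Take smooth $\chi_0^2+\chi_1^2=1$, with $\chi_0$ supported in $|t|<t_1$ and $\chi_1$ in $|t|>t_1-1$. By (\ref{mom}), $\mathcal L=\chi_0\mathcal L\chi_0+\chi_1\mathcal L\chi_1+O(1/\ell)$, and likewise for $\tilde{\mathcal L}$. On the support of $\chi_1$ both operators exceed $\ell/2$. On the support of $\chi_0$ they differ by $e-e_\infty=o(1)$. Thus
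\[
\mathcal L(\nu)\ge\chi_0\,\tilde{\mathcal L}\big(\nu+o(\ell^{-1/2})\big)\chi_0,
\]
and the same holds with $\mathcal L$ and $\tilde{\mathcal L}$ interchanged. Comparing the dimensions of the negative subspaces proves the claim.

By (\ref{stir}), the modified eigenvalues divided by $\sqrt\ell$ belong to an operator whose symbols in the classically allowed region are
\[
\mathcal P_0=2e^t+e^{-t}\sqrt{1+\xi^2},\qquad\mathcal P_1=e_\infty e^{-t}.
\]
The only critical point is the minimum $2\sqrt2$. There the frequency is $2$ and $\mathcal P_1=\sqrt2\,e_\infty$. Hence (\ref{BSrule}) gives the spacing in (\ref{space}). At fixed $n$ it also gives
\begin{equation}\label{nuregge}
\nu_n^2=8\ell+8\sqrt2\,\big(n+\tfrac12\big)+8e_\infty+o(1).
\end{equation}

Pairing (\ref{ref}) with $u$ shows that $\|u\|$, $\|e^tu\|$ and $\ip u{ru}/\ell$ are bounded. Together with (\ref{weight}), this prevents $u$, $e^{t/2}u$ and $Zu$ from losing norm at infinity. Any semiclassical measure of $u$ is supported on the zero set of $\sqrt{1+\xi^2}-F/\ell$ and is invariant under its Hamiltonian flow \cite{Z}. This set is a single closed orbit or a point. So the measure is proportional to the time element $F\,dt/\sqrt{F^2-\ell^2}$, and on its support the symbol of $\ell w$ equals $\ell/F$. This proves (\ref{class}).

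\subsection{Strongly elongated orbits}

Now let $\nu^2/\ell\to\infty$. Fix a small $\delta>0$ and let $I$ be the half-line $p\le(\frac12-\delta)\nu$. Constants may depend on $\delta$, except in terms written as $O(\delta)$. On $I$ we reduce (\ref{ref}) to a differential equation.

Choose a positive function $\kappa(t)$ equal to $1-2p/\nu$ for $p\le(1-\delta)\nu/2$, such that $\kappa^{\pm1}$ and all their derivatives are bounded. Apply $\kappa\,(r(D+i)+e)\,\kappa^{-1}$ to (\ref{ref}). Since $r(D+i)\,p=p\,r(D)$, the right side becomes $F^2u$ on $I$. The correction comes from the region where $F\ne\nu p\kappa$. It is exponentially small in $\ell$, because of the decay of the kernel and $\nu\le\ell$.

On the left side we commute $\kappa^{-1}$ and $e$ through $r(D+i)$ by the usual symbol expansion. From (\ref{stir}) we have $r(\tau+i)r(\tau)=\ell^2+\tau^2+i\tau+O(1)$ and $r\,\partial_\tau r=\tau+O(1)$. Up to a uniformly bounded operator, the left side is therefore
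\[
\big\{-\partial_t^2+\ell^2+(1+\kappa'/\kappa)\,\partial_t+2er\big\}u .
\]
Here $1+\kappa'/\kappa=F'/F$ and $ru=(F-e)u$. Putting $u=F^{1/2}y$, we obtain
\begin{equation}\label{ode}
y''+Qy=F^{-1/2}\omega,\qquad Q=F^2-2eF-\ell^2,\qquad\|\omega\|_{L^2(I)}\lesssim\|u\| .
\end{equation}

The function $Q$ has one simple zero on $I$, at $p\simeq b$. We use the uniform Airy approximation for the homogeneous equation \cite{O}. Its error-control function is bounded uniformly, because $Q/\ell^2=(\kappa p/b)^2-1-2e\kappa p/(b\ell)$, where $\kappa^{\pm1}$ and $e$ have bounded derivatives. It provides two solutions $y_1,y_2$ with unit Wronskian. They are bounded by a constant times $(|Q|+\ell^{4/3})^{-1/4}$, multiplied in the forbidden region by $\exp(\mp\int\sqrt{-Q})$. On the allowed side, away from the turning point,
\[
y_1=Q^{-1/4}\{\cos(S-\pi/4)+o(1)\},\qquad S=\int\sqrt Q\,dt,
\]
where the integrals start at the turning point.

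Solve (\ref{ode}) by variation of constants. The growing solution $y_2$ is excluded by $u\in L^2$. Over the part $p\ge b/2$ of $I$ we have
\[
\int\frac{F\,dt}{(|Q|+\ell^{4/3})^{1/2}}\lesssim\ln\ell,\qquad
\int\frac{dt}{F(|Q|+\ell^{4/3})^{1/2}}\lesssim\frac1{\ell^2}.
\]
For $p<b/2$ the Green function decays exponentially at a rate of order $\ell$. Hence there is a constant $B$ such that
\begin{equation}\label{wkb}
\|u-BF^{1/2}y_1\|_{L^2(I)}\lesssim\frac{\sqrt{\ln\ell}}{\ell}\,\|u\| .
\end{equation}
The normalization $P=\nu/4$ bounds the norm of $u$ outside $I$ by a constant. With (\ref{wkb}) it gives $B^2\lesssim1+\|u\|^2\ln\ell/\ell^2$. Also $\|u\|^2\lesssim1+B^2\ln\ell+\|u\|^2\ln\ell/\ell^2$. So $|B|\lesssim1$ and $\|u\|^2\lesssim\ln\ell$.

To find $B$ we use the virial theorem. Since $r$ commutes with translations, $\ip u{(F'-e')u}=0$. This says that the variable $2p/\nu$ has mean $\frac12+o(1)$ in the probability distribution $p\,u^2dt/P$. By (\ref{wkb}), this variable is asymptotically distributed on $(0,1-2\delta)$ with constant density $B^2$. The remaining probability lies above $1-2\delta$. These facts are compatible only if
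\begin{equation}\label{B}
B^2=1+O(\delta)+o(1),\qquad\int_{t\notin I}u^2dt=O(\delta)+o(1).
\end{equation}

Suppose now that two orthogonal eigenfunctions $u,\hat u$ had $\nu^2-\hat\nu^2\to0$. Since $|\partial_\nu S|\lesssim\nu$ on $I$, their phases would agree up to $o(1)$. By (\ref{wkb}) and (\ref{B}) we would have $|\ip u{p\hat u}|\ge(1-O(\delta)-o(1))P$, which is a contradiction. This completes the proof of (\ref{space}).

It remains to prove (\ref{class}). Take a smooth cutoff $\chi$ supported in $b/4\le p\le(\frac12-\delta)\nu$ and equal to $1$ for $b/2\le p\le(\frac12-2\delta)\nu$. The function $Y=\chi Z/F$ and its derivatives are $O(1/\ell)$. Hence (\ref{ref}) gives $r(Yu)=\chi Zu+O(\|u\|/\ell)$, that is,
\[
w\chi Zu=Yu+O(\|u\|/\ell^2).
\]
Inserting (\ref{wkb}) and averaging the oscillations, we find
\[
\ell\ip u{w\chi Zu}=\frac{B^2\ell}2\int\frac{\chi Z\,dt}{\sqrt{F^2-\ell^2}}+o(1).
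\]
The part removed by the cutoff at small $p$ contributes $o(1)$. Indeed, there $\|Zu\|^2\le\|u\|\|Z^2u\|$, the first factor is $O(\ln\ell/\ell)$ by (\ref{wkb}), and the second is $O(\sqrt{\ln\ell})$ by (\ref{weight}). The part removed at large $p$ contributes $O(\delta)+o(1)$, by (\ref{B}) and the decay of the kernel of $w$. The denominator in (\ref{class}) is $\simeq\nu/2$. Letting $\delta\to0$ proves (\ref{class}).

\medskip
Finally we relate $\nu_n$ to $n$. On $L^2(d^3p)$ one has $2p+\Lambda\le\mu+(4p^2+\Lambda^2)/(2\mu)$ for every $\mu>0$. The oscillator $4p^2+\Lambda^2$ has eigenvalues $2(4n+2J+3)$, and $|e|\lesssim r/\ell$. So $\nu_n^2\lesssim n+J$. All levels with $n\le J^{2-\epsilon}$ therefore lie in the range treated above, with $\eta=\epsilon/4$. The opposite bound $\nu_n^2\gtrsim n+J$ follows from (\ref{space}) and $\nu_0^2\gtrsim J$.

\section{Splitting of the quartet}

We write $\tO$ for bounds that hold up to a power of $\ln\ell$. Note that $\beta_0\le\ell^{-\eta}$. We shall use the norm
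\[
\|\psi\|_*^2=\|\psi\|^2+\ip\psi{p\psi}/M\lesssim\ip\psi{\A\psi}/\ell .
\]

\paragraph{Wave functions.} Let $\Psi$ solve (\ref{BS}) with $M\le\ell^{1-\eta}$, and let $\nu_n$ be the level of (\ref{ref}) nearest to $M$. For each component put $\psi_\pm=(h_i\pm g_i)/2$. By (\ref{small}) and (\ref{weight}),
\begin{equation}\label{inh}
(\A\mp Mp)\psi_\pm=j_\pm,\qquad\|j_\pm\|\lesssim\|\Psi_i\|/\ell+\beta_0\|\Psi\| .
\end{equation}
The last term is absent for unnatural parity. Positivity of $\A+Mp$ gives $\|\psi_-\|_*\lesssim\|j_-\|/\ell$.

Expand $\psi_+$ in the eigenfunctions $u_k$ of (\ref{ref}), which are complete and orthogonal with respect to the form of $\A$. For $\nu_k\notin[M/2,2M]$ we have $|1-M/\nu_k|\ge\frac12$, so these terms together have $*$-norm $\lesssim\|j_+\|/\ell$. The other coefficients are $\ip{u_k}{j_+}/\{P_k(\nu_k-M)\}$. By (\ref{space}), applied with a smaller $\eta$, we have $\|u_k\|_*^2\lesssim\ln\ell$ and $P_k|\nu_k-M|\gtrsim|k-n|$ for $k\ne n$. Summing over $k\neq n$ costs one more logarithm.

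Thus $h_i$ and $g_i$ equal $\alpha_iu$, with $u=u_n$, up to an error $\tO(\|j_+\|+\|j_-\|)$. These errors are small compared with $\|\Psi\|$. So $\nu_n\in[M/2,2M]$, and we may normalize $\sum_i\alpha_i^2=1$. Then
\begin{equation}\label{wf}
\|h_i-\alpha_iu\|_*+\|g_i-\alpha_iu\|_*=\tO(|\alpha_i|/\ell+\beta_0).
\end{equation}
For unnatural parity we take $\alpha=1$, and the error is $\tO(1/\ell)$. Projecting (\ref{inh}) on $u$ gives
\begin{equation}\label{near}
P\,|M-\nu_n|=\tO(1/\ell+\beta_0).
\end{equation}

All this remains true when $H-\A$ and $G-\A$ are multiplied by a factor that grows from $0$ to $1$. The ordered masses depend continuously on this factor, and by (\ref{space}) the intervals (\ref{near}) are disjoint. Hence the interval around $\nu_n$ contains exactly $M_0$, $M_1$, $M_-$ and $M_+$. This proves the statements about the size and separation of the quartets. With (\ref{nuregge}) it also proves (\ref{regge}).

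\paragraph{Mass differences.} Two solutions of (\ref{BS}), with operators $(H,G)$ and $(H',G')$, obey the exact identity
\begin{equation}\label{green}
(M-M')\big(\ip{h'}{pg}+\ip{g'}{ph}\big)=\ip{h'}{(H-H')h}+\ip{g'}{(G-G')g}.
\end{equation}
Apply it first to the two series (\ref{unnat}), after interchanging $h$ and $g$ in the second one. The operators then differ only by $cwc$. By (\ref{weight}) and (\ref{wf}),
\[
2P(M_0-M_1)(1+o(1))=\ip u{wu}+\tO(\ell^{-2}+\beta_0^2/\ell).
\]
In view of (\ref{aver}), this is $M_0-M_1\simeq d$.

Next take component $i$ of a natural parity state of mass $M$, and pair it in the same way with the unnatural state of mass $M_i$. Let $\bar\imath=1-i$. The diagonal blocks of (\ref{nat}) differ from (\ref{unnat}) only by operators of the type $X$ in (\ref{small}). These contribute $\tO(\beta_0^2/\ell)$.

There are also two off-diagonal terms. Each has the form $\ip{h'}{Vh_{\bar\imath}}$, or the same with $g$, where $V$ is $\lambda ws$ or $\lambda sw$. We write
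\[
\ip{h'}{Vh_{\bar\imath}}=\alpha_{\bar\imath}v+\alpha_{\bar\imath}\ip{h'-u}{Vu}+\ip{V^\dagger h'}{h_{\bar\imath}-\alpha_{\bar\imath}u}.
\]
Both $\|Vu\|$ and $\|V^\dagger h'\|$ are $\tO(\beta_0)$, by (\ref{small}) and (\ref{weight}). Therefore, for $i=0,1$,
\begin{equation}\label{two}
P(M-M_i)\big\{\alpha_i+\tO(|\alpha_i|/\ell+\beta_0)\big\}=v\,\alpha_{\bar\imath}+\tO\big(\beta_0|\alpha_{\bar\imath}|/\ell+\beta_0^2\big).
\end{equation}

We must check that the errors are small even for the smaller of the two amplitudes. Choose $i$ so that $|\alpha_{\bar\imath}|\ge1/\sqrt2$. By (\ref{aver}) the right side of (\ref{two}) is then of order $\beta_0$ in modulus. By (\ref{near}), $P|M-M_i|\le\ell^{-\eta/2}$. Hence $|\alpha_i|\gtrsim\ell^{\eta/2}\beta_0$, and all error terms in both equations (\ref{two}) are relatively $o(1)$. Since $v/P\simeq x$, we arrive at
\begin{equation}\label{twolevel}
(M-M_0)\,\alpha_0\simeq x\,\alpha_1,\qquad(M-M_1)\,\alpha_1\simeq x\,\alpha_0 .
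\end{equation}

Multiplying these relations gives $(M-M_0)(M-M_1)\simeq x^2$. So either $M-M_0\simeq\Delta$ or $M_1-M\simeq\Delta$. The two natural parity states cannot make the same choice. If they did, (\ref{twolevel}) would make their vectors $(\alpha_0,\alpha_1)$ asymptotically parallel, whereas (\ref{green}) and (\ref{wf}) make them asymptotically orthogonal. (In case of degeneracy we choose the states orthogonal.)

Thus one state lies above $M_0$ and the other below $M_1$. Finally, $\ip{h_i}{pg_i}\simeq P\alpha_i^2$, and (\ref{twolevel}) gives $\tan\theta\simeq x/(d+\Delta)=\Delta/x$. This completes the proof of (\ref{main}).

\paragraph{The physical picture.} The two scales in (\ref{dx}) have a simple origin. The gap $d$ comes from the dependence of the centrifugal barrier on the total helicity, which is $0$ in one multiplet and $\pm1$ in the other. It is present without any chiral symmetry breaking. The quantity $x$ is the rate at which a quark spin turns relative to the quark momentum. On a circular orbit it is the orbital frequency $\sigma/p$ times $\sin\varphi$, as in Thomas precession. This spin-orbit mechanism is the one identified for static-light mesons in ref.~\cite{B15}, where a splitting of the form $m/j$ was found for a quadratic potential.

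With two light quarks, a single helicity flip connects different multiplets. If $x\ll d$ it acts only in second order and pushes the natural parity states apart by equal amounts. At fixed $n$ in the chiral limit this gives $\Delta\simeq M\sin^2\varphi(M/4)$. The chiral symmetry breaking terms that act within one multiplet are smaller by about $J^{-2}$. On an elongated orbit the quark slows down to $p\simeq\sigma J/M$, where the condensate is felt more strongly. This produces the boundary $n\sim J^{8/5}$.

The published masses \cite{WG} obey the ordering $M_-<M_1<M_0<M_+$ within their rounding for all $J\ge1$. At $J=6$, $n=0$, eq.~(\ref{regge}) gives $6.89\sqrt\sigma$, to be compared with $6.83\sqrt\sigma$ and $6.88\sqrt\sigma$. Those tables are neither precise enough nor extended far enough in $J$ to test (\ref{rate0}).

Our error terms are not uniform as $m\to0$, and we make no statement about $n\gtrsim J^2$, which includes radial excitation at fixed spin. The results concern the model, in which the confining field carries no angular momentum. Within it, a small dynamical mass is enough to make the quartet narrow. Separate chiral multiplets require the stronger condition $J\sin\varphi\ll1$ at the slowest point of the orbit.

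\end{document}
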